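\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\UT}{UT}
\newcommand{\SigmaMod}{\Sigma_{\mathrm{Mod}}}

\title{Arithmetic modular links from a single cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pinsky, Purcell and Rodr\'iguez-Migueles that there is an infinite nested family of modular links whose complements are arithmetic and built of regular ideal octahedra.
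\end{abstract}

\maketitle

\section{Introduction}

The modular surface $\SigmaMod=\HH^2/\PSL(2,\ZZ)$ is an arithmetic orbifold, and its closed geodesics give rise to 3-manifolds. The unit vectors tangent to an oriented closed geodesic $\gamma$ form a knot $\widehat\gamma$ in the unit tangent bundle $\UT(\SigmaMod)$, the \emph{canonical lift} of $\gamma$. A finite union of such knots is a \emph{modular link}. Its complement is hyperbolic~\cite{FH}, and one may ask whether it is arithmetic, as the surface is. Pinsky, Purcell and Rodr\'iguez-Migueles showed that this happens infinitely often. We reprove their main theorem~\cite[Theorem~1.1]{PPR}.

\begin{theorem}\label{Thm:Main}
There are distinct closed geodesics $\gamma_1,\gamma_2,\dots$ on the modular surface such that, for every $n\geq1$,
\[ M_n=\UT(\SigmaMod)\setminus(\widehat\gamma_1\cup\dots\cup\widehat\gamma_n) \]
is an arithmetic hyperbolic 3-manifold, obtained by gluing $n$ regular ideal octahedra.
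\end{theorem}

The proof rests on two formulas. The modular surface carries a flat metric as well as a hyperbolic one, and the linear interpolation~\eqref{Eqn:Metrics} between them moves our geodesics to straight lines. The shear~\eqref{Eqn:Shear} then maps the complement of $n$ straightened lifts onto a fixed manifold $N_1$ as an $n$-fold cover. The manifold $N_1$ is made from one cube with six segments deleted, which is an ideal octahedron. Hyperbolicity and arithmeticity therefore need to be checked for only one manifold. We also recover a result of Le~\cite{Le}.

\begin{corollary}\label{Cor:Cover}
The manifold $M_n$ is an $n$-fold cyclic cover of $M_1$. Its volume is $n\,v_{oct}$, where $v_{oct}$ is the volume of the regular ideal octahedron.
\end{corollary}

The original proof takes place in a six-fold cover of $\UT(\SigmaMod)$. It computes the action of the deck group on oriented slopes, symmetrises a path in the Farey tessellation, glues $6n$ octahedra along totally geodesic surfaces, and shows that the decomposition descends to the quotient~\cite[Sections~2, 4 and~5]{PPR}. Le starts from the same links and compares their complements with covers of the Whitehead link complement, using isotopies of thrice-punctured spheres and a link diagram from~\cite{PPR}. None of these steps is needed here. Both papers also represent the hyperbolic geodesics by straight lines, without writing out an isotopy of the whole link in $\UT(\SigmaMod)$. On surfaces without cone points, such isotopies are usually obtained from theorems of Hass--Scott and de~Graaf--Schrijver on curves in minimal position; see~\cite[Section~2]{RM}. Our interpolation gives the isotopy directly on the orbifold.

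Several ingredients are borrowed. The links are those of~\cite{PPR}, and the flat picture of the modular surface is classical, going back in this context to Cohn~\cite{Cohn55,Cohn71}. The passage from a cube to an octahedron appears in Hui and Purcell~\cite[Lemma~2.4]{HP} and in~\cite[Lemma~4.1]{PPR}. Working in a mapping torus and looking for a cyclic cover follows Le, and our shear is an explicit substitute for the isotopies in~\cite{Le}. Following geodesics through a family of metrics is an old device; Ghys~\cite{Ghys} applies it to modular knots by opening the cusp. What we add are the two formulas and the resulting proof, which quotes only textbook results.

\section{The modular surface and straight lines}\label{Sec:Lines}

\subsection{Flat coordinates}
Put $\omega=e^{i\pi/3}$, $\Lambda=\ZZ+\ZZ\omega$ and $\Omega=\CC\setminus\Lambda$. Let $W$ be the group of maps $z\mapsto\omega^kz+\lambda$ with $k\in\ZZ$ and $\lambda\in\Lambda$. It preserves the Euclidean metric $|dz|^2$, and also the complete conformal hyperbolic metric $\rho^2|dz|^2$ of $\Omega$.

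The quotient $\CC/W$ is a sphere with cone points of orders $2$, $3$ and $6$, and the last is the image of $\Lambda$. So the hyperbolic orbifold $\Omega/W$ is a sphere with one cusp and cone points of orders $2$ and $3$. There is only one such orbifold up to isometry~\cite[\S10.6]{Beardon}, and hence $\Omega/W=\SigmaMod$.

Whatever the metric, we record a unit tangent vector by its base point $z$ and its argument $\theta$. Write $\Sigma_{1,1}=\Omega/\Lambda$. Dividing first by the translations in $W$ and then by the rotations gives
\begin{equation}\label{Eqn:UT}
\UT(\SigmaMod)=(\Sigma_{1,1}\times\RR)/\langle\tau\rangle,
\qquad \tau(z,\theta)=(\omega z,\,\theta+\pi/3).
\end{equation}

Let $\det$ be the alternating real bilinear form on $\CC$ with $\det(1,\omega)=1$. It is invariant under rotations and integral on $\Lambda$. Let $V$ be the set of primitive vectors $v\in\Lambda$ with $0\leq\arg v<\pi/3$. For $v\in V$, let $K_v\subset\UT(\SigmaMod)$ be the image of the circle
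\[ \{z\in\Sigma_{1,1} : \det(v,z)\equiv\tfrac12 \bmod 1\}\times\{\arg v\}. \]
This is the canonical lift of a straight line in the direction $v$, running midway between two rows of lattice points.

\subsection{Straightening geodesics}

\begin{lemma}\label{Lem:Straighten}
There are distinct closed geodesics $\gamma_v$ on $\SigmaMod$, indexed by $v\in V$, such that for every finite $F\subset V$ the links $\bigcup_{v\in F}\widehat\gamma_v$ and $\bigcup_{v\in F}K_v$ are ambient isotopic.
\end{lemma}

\begin{proof}
Consider the $W$-invariant metrics on $\Omega$
\begin{equation}\label{Eqn:Metrics}
g_t=(1-t+t\rho^2)\,|dz|^2,\qquad 0\leq t\leq1.
\end{equation}
A conformal metric has nonpositive curvature exactly when the logarithm of its conformal factor is subharmonic. Now $\log\rho$ is subharmonic, and $\log(1-t+t\rho^2)$ is a convex nondecreasing function of $\log\rho$. So every $g_t$ has nonpositive curvature. For $t>0$ it is complete, since $g_t\geq t g_1$.

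Given $v\in V$, choose $u\in\Lambda$ with $\det(v,u)=1$, and set $p=u/2$ and $q=(u+v)/2$. The line $c^v_0(s)=p+sv/2$ misses $\Lambda$ and has canonical lift $K_v$. For $t>0$, the Cartan--Hadamard theorem gives a unique $g_t$-geodesic $c^v_t\colon\RR\to\Omega$ with $c^v_t(0)=p$ and $c^v_t(1)=q$ whose restriction to $[0,1]$ is homotopic to that of $c^v_0$, rel endpoints.

These geodesics depend smoothly on $t\in[0,1]$. Indeed, for any $t_0\in[0,1]$, the compact arc $c^v_{t_0}|_{[0,1]}$ in $\Omega$ has no conjugate points. By the implicit function theorem it extends to a smooth family of $g_t$-geodesics from $p$ to $q$, for $t$ near $t_0$. By uniqueness, this family is $c^v_t$.

The half-turns about $p$ and $q$ belong to $W$, so they reverse $c^v_t$. That is, $c^v_t(-s)=2p-c^v_t(s)$ and $c^v_t(2-s)=2q-c^v_t(s)$. Hence
\begin{equation}\label{Eqn:Period}
c^v_t(s+2)=c^v_t(s)+v,\qquad\text{and so}\qquad \lim_{s\to\pm\infty}c^v_t(s)/s=v/2.
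\end{equation}
Thus the tangent directions of $c^v_t$ define an immersion $\widehat c^{\,v}_t\colon\RR/2\ZZ\to\UT(\SigmaMod)$.

For fixed $t$, these loops are embedded and pairwise disjoint. To see this, suppose $\widehat c^{\,v}_t(s)=\widehat c^{\,v'}_t(s')$. A point and a direction determine a geodesic up to speed, so there are $k\in\ZZ$, $\lambda\in\Lambda$ and $\kappa>0$ with
\[ \omega^kc^v_t(s+r)+\lambda=c^{v'}_t(s'+\kappa r)\qquad\text{for all }r\in\RR. \]
Dividing by $r$ and letting $r\to\infty$ gives $\omega^kv=\kappa v'$. By the definition of $V$, this forces $\omega^k=1$, $v=v'$ and $\kappa=1$. So shifting the parameter by $s'-s$ translates $c^v_t$ by $\lambda$. Iterating and using~\eqref{Eqn:Period}, we get $\lambda=(s'-s)v/2$. Since $v$ is primitive, $s'-s\in2\ZZ$, as required.

Let $\gamma_v$ be the projection of the hyperbolic geodesic $c^v_1$ to $\SigmaMod$. The $\gamma_v$ have disjoint canonical lifts and each is its own reverse, so they are distinct even as unoriented geodesics. The loops $\widehat c^{\,v}_t$, for $v\in F$, form a smooth isotopy between the two links. By the isotopy extension theorem~\cite[Chapter~8]{Hirsch}, it extends to an ambient isotopy.
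\end{proof}

\section{An arithmetic manifold from one cube}\label{Sec:Cube}

A cusped hyperbolic 3-manifold $\HH^3/G$ of finite volume is \emph{arithmetic} if a conjugate of $G$ is commensurable with $\PSL(2,\mathcal O)$, where $\mathcal O$ is the ring of integers of an imaginary quadratic field~\cite[\S8.2]{MR}. We only need $\mathcal O=\ZZ[i]$.

We use Poincar\'e's polyhedron theorem in the following form; see~\cite{EP}. Suppose an orientable 3-manifold $N$ is obtained from a convex ideal polyhedron $P\subset\HH^3$ by pairing faces with isometries. Suppose that the dihedral angles around each edge of $N$ sum to $2\pi$, and that the pairings match some choice of horoballs at the vertices. Then $N$ is a complete hyperbolic manifold $\HH^3/G$. The group $G\subset\PSL(2,\CC)$ is generated by the extensions of the pairings, each of which carries $P$ to a polyhedron adjacent to $P$ along a face.

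\begin{definition}\label{Def:Block}
Give $(\RR/\ZZ)^2\times[0,1]$ coordinates $(x,y,h)$. The \emph{block} $B$ is the complement in this space of the arc $\{x=y=0\}$ and the two circles
\[ a=\{x=\tfrac12,\ h=0\},\qquad b=\{y=\tfrac12,\ h=1\}. \]
Let $N_n$ be obtained from $n$ copies of $B$, indexed by $\ZZ/n\ZZ$, by gluing the top of each to the bottom of the next with the quarter-turn
\begin{equation}\label{Eqn:Turn}
(x,y,1)\sim(y,-x,0).
\end{equation}
\end{definition}

The quarter-turn takes $b$ to $a$ and preserves the origin and the orientation of the torus. So $N_n$ is an orientable 3-manifold, and it is an $n$-fold cyclic cover of $N_1$.

\begin{lemma}\label{Lem:Cube}
The manifold $N_n$ is an arithmetic hyperbolic 3-manifold, obtained by gluing $n$ regular ideal octahedra.
\end{lemma}

\begin{proof}
Both the decomposition and arithmeticity pass to finite covers, so take $n=1$. Cut $B$ along $x=0$ and $y=0$. The result is a cube with six disjoint segments deleted from its boundary: the four vertical edges, the midline $a$ of the floor, and the midline $b$ of the ceiling. Shrink each segment to an ideal vertex. The four walls, the two halves of the floor and the two halves of the ceiling become eight ideal triangles. Any two consecutive vertical edges span one of these triangles with $a$ and one with $b$. So we have an ideal octahedron.

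We recover $N_1$ by pairing opposite walls, and pairing the halves of the ceiling with the halves of the floor. Each edge of $N_1$ lies where a wall crosses the horizontal surface $h=0$, so it is surrounded by four dihedral angles.

Realise the octahedron as the regular ideal octahedron $P$ with vertices
\[ 0,\quad 1,\quad 1+i,\quad i,\quad (1+i)/2,\quad\infty, \]
and realise each pairing by the isometry of ideal triangles that has the same effect on vertices. The dihedral angles of $P$ are $\pi/2$, so they sum to $2\pi$ around each edge. Every isometry between two faces is the restriction of a symmetry of $P$, so the pairings match a symmetric choice of horoballs. Poincar\'e's theorem gives $N_1=\HH^3/G$.

The rotation group of $P$ is generated by $z\mapsto iz+1$ and $z\mapsto1/(1-z)$, of orders four and three. The half-turn $\sigma(z)=1-z$ carries $P$ to the regular ideal octahedron adjacent to it along the face $(0,1,\infty)$. The rotations are transitive on faces, so each generator of $G$ has the form $R\sigma R'$, where $R$ and $R'$ are rotations of $P$. All these maps lie in the discrete group $\PGL(2,\ZZ[i])$. Hence $G$ is a subgroup of this group, and it has finite index because it has finite covolume. Since $\PSL(2,\ZZ[i])$ has index two in the same group, $N_1$ is arithmetic.
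\end{proof}

\section{Shearing between neighbouring slopes}\label{Sec:Shear}

\begin{definition}\label{Def:Chain}
A \emph{Farey chain} is a list $v_1,\dots,v_n$ of vectors in $V$, with $v_1=1$, such that
\[ \det(v_1,v_2)=\dots=\det(v_{n-1},v_n)=\det(v_n,\omega)=1. \]
\end{definition}

\begin{lemma}\label{Lem:Shear}
For any Farey chain $v_1,\dots,v_n$, the complement of $K_{v_1}\cup\dots\cup K_{v_n}$ in $\UT(\SigmaMod)$ is homeomorphic to $N_n$.
\end{lemma}

\begin{proof}
Put $\theta_j=\arg v_j$, and extend the indices to $\ZZ$ by $v_{j+n}=\omega v_j$ and $\theta_{j+n}=\theta_j+\pi/3$. Then $\det(v_j,v_{j+1})=1$ and $\theta_j<\theta_{j+1}$ for all $j$. Since $v_{j+1}$ is primitive and $\det(v_j+v_{j+2},v_{j+1})=0$, there are integers $m_j$ with $v_j+v_{j+2}=m_jv_{j+1}$. The functions $x_j=\det(v_j,\cdot)\colon\CC/\Lambda\to\RR/\ZZ$ therefore satisfy
\begin{equation}\label{Eqn:Recurrence}
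x_j+x_{j+2}=m_jx_{j+1}.
\end{equation}

By~\eqref{Eqn:UT}, the link complement is $X/\langle\tau\rangle$, where $X$ is $\Sigma_{1,1}\times\RR$ with all the circles $\{x_j=\frac12\}\times\{\theta_j\}$ deleted. Let $X_j$ be the part of $X$ where $\theta_j\leq\theta\leq\theta_{j+1}$, and on it put $h=(\theta-\theta_j)/(\theta_{j+1}-\theta_j)$. Because $v_j,v_{j+1}$ is a basis of $\Lambda$, the coordinates $(x_j,x_{j+1},h)$ identify $X_j$ with the block $B$.

We adjust these coordinates so that consecutive blocks meet by a quarter-turn. Away from the deleted circle $b$, the number $1+he^{2\pi iy}$ has positive real part. Taking the principal argument, we get a continuous real function on $B$,
\[ f(y,h)=\frac1\pi\arg\bigl(1+he^{2\pi iy}\bigr). \]
It satisfies $f(0,h)=f(y,0)=0$, and $f(y,1)=y$ for $|y|<\frac12$. Since $f$ vanishes on the deleted arc and on $a$, adding a multiple of $f(y,h)$ to $x$ is a homeomorphism of $B$. Hence
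\begin{equation}\label{Eqn:Shear}
\Phi_j=\bigl(x_j-m_jf(x_{j+1},h),\ x_{j+1},\ h\bigr)
\end{equation}
is a homeomorphism from $X_j$ to $B$. On the common level $\theta=\theta_{j+1}$ of $X_j$ and $X_{j+1}$, equation~\eqref{Eqn:Recurrence} gives
\[ \Phi_j=(-x_{j+2},\,x_{j+1},\,1),\qquad \Phi_{j+1}=(x_{j+1},\,x_{j+2},\,0). \]
This is exactly the gluing~\eqref{Eqn:Turn}. Finally, $\tau$ carries $X_j$ to $X_{j+n}$, and $\Phi_{j+n}\circ\tau=\Phi_j$. So the maps $\Phi_j$ assemble into a homeomorphism $X/\langle\tau\rangle\to N_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Cover}]
For $j\geq1$ let $\lambda_j=1+(j-1)\omega$. These are distinct elements of $V$, so the geodesics $\gamma_j:=\gamma_{\lambda_j}$ of Lemma~\ref{Lem:Straighten} are distinct. We have
\[ \det(\lambda_j,\lambda_{j+1})=\det(\lambda_j,\omega)=1, \]
so $\lambda_1,\dots,\lambda_n$ is a Farey chain for every $n$. By Lemmas~\ref{Lem:Straighten} and~\ref{Lem:Shear}, $M_n$ is homeomorphic to $N_n$. Both statements now follow from Lemma~\ref{Lem:Cube} and the cyclic covering $N_n\to N_1$.
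\end{proof}

\begin{remark}
Every $v\in V$ belongs to a Farey chain: start with $1,\omega$ and repeatedly insert the sum of two neighbours, as in the Stern--Brocot tree. So every $\gamma_v$ is a component of an arithmetic modular link, as was shown in~\cite[Theorem~5.3]{PPR}. Our volume $n\,v_{oct}$ agrees with the count of octahedra in that theorem and with~\cite{Le}. The value $n\,v_{oct}/2$ in Corollary~1.2 of the arXiv version of~\cite{PPR} should be doubled.
\end{remark}

\section{Further questions}

Pinsky, Purcell and Rodr\'iguez-Migueles ask whether there is an arithmetic modular knot other than $\widehat\gamma_1$, and whether arithmetic modular links exist over fields other than $\mathbb{Q}(i)$. Farey chains cannot produce either, since their complements all cover $N_1$ and there is only one chain of length one. Lemma~\ref{Lem:Straighten}, however, applies to every finite set $F\subset V$. For which $F$ is the complement of $\bigcup_{v\in F}K_v$ arithmetic?

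\begin{thebibliography}{99}

\bibitem{Beardon}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics, vol.~91, Springer, 1983.

\bibitem{Cohn55}
H.~Cohn, \emph{Approach to Markoff's minimal forms through modular functions}, Ann. of Math. (2) \textbf{61} (1955), 1--12.

\bibitem{Cohn71}
H.~Cohn, \emph{Representation of Markoff's binary quadratic forms by geodesics on a perforated torus}, Acta Arith. \textbf{18} (1971), 125--136.

\bibitem{EP}
D.~B.~A. Epstein and C.~Petronio, \emph{An exposition of Poincar\'e's polyhedron theorem}, Enseign. Math. (2) \textbf{40} (1994), 113--170.

\bibitem{FH}
P.~Foulon and B.~Hasselblatt, \emph{Contact Anosov flows on hyperbolic 3-manifolds}, Geom. Topol. \textbf{17} (2013), 1225--1252.

\bibitem{Ghys}
\'E.~Ghys, \emph{Knots and dynamics}, International Congress of Mathematicians, Vol.~I, Eur. Math. Soc., Z\"urich, 2007, pp.~247--277.

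\bibitem{Hirsch}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics, vol.~33, Springer, 1976.

\bibitem{HP}
C.~O.~Y. Hui and J.~S. Purcell, \emph{On the geometry of rod packings in the 3-torus}, arXiv:2212.04662.

\bibitem{Le}
K.~Le, \emph{A new twist on modular links from an old perspective}, Algebr. Geom. Topol. \textbf{25} (2025), no.~8, 4827--4838.

\bibitem{MR}
C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics, vol.~219, Springer, 2003.

\bibitem{PPR}
T.~Pinsky, J.~S. Purcell, and J.~A. Rodr\'iguez-Migueles, \emph{Arithmetic modular links}, Pacific J. Math. \textbf{327} (2023), no.~2, 337--358; arXiv:2307.09409.

\bibitem{RM}
J.~A. Rodr\'iguez-Migueles, \emph{A lower bound for the volumes of complements of periodic geodesics}, arXiv:1711.10757.

\end{thebibliography}

\end{document}
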